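\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz,hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hardness and Universality of the Mountain--Valley Graphs of Flat Origami}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given a plane graph with edges labeled as mountains and valleys, we ask whether it can be drawn as a crease pattern that folds flat with those labels and without self-intersection. We prove that this problem is complete for the existential theory of the reals, both on an infinite sheet of paper and on a square. It remains so when all interior vertices have degree four or twelve, and also when self-intersection is forbidden only around each vertex separately. On the infinite sheet, every finite simplicial complex is a homotopy retract of the space of foldable drawings of some labeled graph, and rational drawings of a foldable $N$-vertex graph may need $2^{\Omega(\sqrt N)}$ bits.
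\end{abstract}

\section{Introduction}

Suppose we are told which creases of an origami model meet at each vertex, and which of them are mountains and which are valleys, but nothing about their lengths or angles. Can we tell whether such a model exists?

For one vertex the answer is given by Maekawa's theorem: the numbers of mountains and valleys must differ by two, and suitable angles then exist~\cite{Hul,Jus}. For many vertices, most research has assumed that the drawing is given. Deciding whether a given pattern folds flat is NP-hard, with or without labels~\cite{BerHay,Box}, although it is easy to decide whether each vertex folds by itself~\cite{BerHay}. Eppstein~\cite{Epp18} proposed treating the drawing as the unknown. Working with unlabeled graphs on an infinite sheet, he characterized the foldable trees and proved connectivity restrictions, in the spirit of Steinitz's theorem on convex polyhedra. He asked for a full characterization and for the complexity of recognition. He also asked whether the mountain--valley form of Maekawa's theorem constrains the graphs, and what happens on square paper.

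Since then, drawings that satisfy Kawasaki's angle condition for flat folding have been studied intensively in the theory of dimer models, under the name of \emph{t-embeddings}~\cite{KLRR,CLR}. They have turned out to be plentiful: Galashin~\cite{Gal} proved that every nondegenerate weighted planar bipartite graph has one. That theory involves neither labels nor the order of the layers of paper. One might hope that adding them would lead to a Steinitz-type theorem for origami, in which some global version of Maekawa's condition describes the foldable labeled graphs.

We show that the labeled problem instead behaves like the realization problem for four-dimensional polytopes~\cite{Ric}. First, it is complete for the class $\ER$ of problems that reduce to solving systems of polynomial equations and inequalities over the reals. This holds on both the infinite and the square sheet. Unless $\mathrm{NP}=\ER$, therefore, the foldable labeled graphs have no characterization by certificates that can be checked in polynomial time. As far as we know, even NP-hardness is new; the proofs for given drawings rely on lengths and angles that a graph does not specify. Second, on the infinite sheet the foldable drawings of a single labeled graph can form a space with arbitrarily complicated topology, and can require exponentially many bits of precision. The labels are essential to these results, and we make no claim about unlabeled graphs.

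The reduction is from stretchability of pseudoline arrangements~\cite{Mne,Sho}, and has two main ingredients. Labels impose inequalities on angles, and we combine four such inequalities into a \emph{clamp} that forces two creases to be exactly collinear. This does not yet represent lines, because two straight creases can cross at a flat-foldable vertex of degree four only at right angles. At any other angle, one must yield to the other. We therefore represent each pseudoline by two pleats, and let the pleats yield in the alternating pattern of a plain weave. The resulting displacements cancel, whatever the widths of the pleats may be.

Pleats were already used as wires by Bern and Hayes~\cite{BerHay}. The cancellation takes place in the average of the folded and unfolded positions of the paper. This average is known in dimer theory as a T-graph~\cite{KenShe,KLRR,CLR}, although we need no results about it.

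\section{Preliminaries}

\subsection{Mathematical model of folding}

The \emph{sheet} is either the plane or a square. A \emph{crease pattern} subdivides it into faces by finitely many non-crossing segments and rays, the \emph{creases}, with at least three creases at each vertex interior to the sheet. Following~\cite{Epp18}, a \emph{local flat folding} is a continuous map $\varphi$ from the sheet to the plane that agrees with an isometry $\varphi_f$ on each face $f$, and satisfies
\begin{equation}\label{eq:reflect}
\varphi_g=\varphi_f\circ R
\end{equation}
whenever $f$ and $g$ share a crease and $R$ is the reflection in the line of that crease. A face is \emph{face-up} or \emph{face-down} according to whether $\varphi_f$ preserves or reverses orientation.

\begin{definition}
A \emph{layering} of $\varphi$ specifies, for each two faces whose images have a common interior point, which of them is above the other, subject to the following conditions.
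\begin{description}
\item[(L1)] Faces whose images have a common interior point are linearly ordered.
\item[(L2)] If the image of the crease between $f$ and $g$ meets the interior of $\varphi(h)$, then $h$ is not between $f$ and $g$.
\item[(L3)] If the images of two creases share a segment, with all four of their faces on the same side of it, then the two pairs of faces do not interleave.
\end{description}
A crease is a \emph{valley} (V) if its face-down face is above its face-up face, and a \emph{mountain} (M) otherwise.
\end{definition}

These are the standard non-crossing conditions of Justin~\cite{Jus}, in their form for convex faces~\cite{ADK}. For finite patterns they are equivalent to the existence of arbitrarily close embeddings in space~\cite[Lemma~2]{Epp24}.

\begin{definition}
A \emph{labeled graph} is a finite plane graph with each edge labeled M or V. For the infinite sheet it has a vertex $\infty$, the common end of all rays. For the square it is drawn in a disk with some vertices on the boundary; the positions of the corners are not specified. A \emph{realization} is a local flat folding whose crease pattern is the image of the graph under an orientation-preserving homeomorphism onto the sheet. It is \emph{global} if it has a layering that induces the given labels. It is \emph{vertexwise} if, for each interior vertex, the faces and creases incident to that vertex have such a layering.
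\end{definition}

Every global realization is vertexwise.

We will use one standard operation on layered foldings. A \emph{simple fold} along a line that contains no crease reflects all the paper on one side of the line, and places it on top of the rest in reversed order. The result is again a layering: each old crease lies within the upper or the lower group of layers, and the new creases are nested and are covered by no face. Old creases keep their labels. New creases are valleys in faces that were face-up and mountains in faces that were face-down.

\subsection{Single-vertex restrictions}

By Kawasaki's theorem, a pattern has a local flat folding if and only if each interior vertex has even degree and its alternate angles sum to $\pi$~\cite{Hul}. The folding is then unique up to isometry. All faces are convex, with all their angles less than~$\pi$. We need two more well-known facts.

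\begin{lemma}\label{lem:wedge}
The folded images of the creases at an interior vertex lie in a wedge of angle less than $\pi$.
\end{lemma}

\begin{proof}
As we circle the vertex, the folded direction sweeps alternately forward and backward, by a total of $\pi$ in each sense. To cover a range of $\pi$ it would have to make all its forward sweeps with no backward sweep between them. This is impossible, since the degree is at least four.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that a vertex of degree four in a vertexwise realization has three creases with one label and a crease $e$ with the other. Then at this vertex the angle of each face beside $e$ is at most the angle of its neighbor across its other crease.
\end{lemma}

\begin{proof}
Let the faces be $A,B,C,D$ in cyclic order, with $e$ between $D$ and $A$. Their angles are $\alpha,\pi-\beta,\pi-\alpha,\beta$, and the claim is that $\alpha+\beta\le\pi$. Suppose not, and assume $\alpha\le\beta$ by symmetry. Up to reversal of the layering, the three equal labels give $A<B$, $C<B$, and $C<D$. The crease $BC$ folds into the interior of $A$, so $A<C$ by (L2). If $\alpha<\beta$, the crease $AB$ folds into the interior of $C$, and $A<C<B$ violates (L2). If $\alpha=\beta$, we also have $B<D$ by symmetry. The creases $AB$ and $CD$ then fold onto each other, and $A<C<B<D$ violates (L3).
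\end{proof}

\subsection{Pseudoline arrangements}

A \emph{wiring diagram} $W$ consists of $n\ge3$ upward curves, or \emph{wires}, numbered from left to right at the bottom. Each two cross exactly once, and no three have a common point. A \emph{stretching} of $W$ is a wiring diagram of straight lines $\ell_1,\dots,\ell_n$ in which each $\ell_i$ meets the others in the same order as wire $i$ does. We use the following results; see~\cite{Mat} for an exposition of the first and third.
\begin{itemize}
\item Deciding whether $W$ has a stretching is $\ER$-complete~\cite{Mne,Sho}.
\item Every finite simplicial complex is homotopy equivalent to the space of stretchings of some $W$, taken modulo affine transformations~\cite{Mne}.
\item There are stretchable diagrams for which every stretching with rational coefficients needs $2^{\Omega(n)}$ bits~\cite{GPS}.
\end{itemize}

\section{Forcing straight creases}

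A \emph{marked vertex} of a labeled graph is an interior vertex $w$ of degree four together with a pair of opposite edges at $w$, its \emph{axis}. It is \emph{straight} in a realization if these edges are collinear. By Kawasaki's theorem, the other two edges are then mirror images in the axis. In this section we show how to force marked vertices to be straight without losing global foldability.

\begin{definition}
To \emph{clamp} a marked vertex $w$, subdivide each axis edge by five vertices, and subdivide the other two edges by one vertex each, $v$ and $v'$. The parts of a subdivided edge inherit its label. Join both $v$ and $v'$ to the ten new axis vertices by \emph{spokes}. Reading outward from $w$, label the five spokes in each face-up sector MMVVV, and those in each face-down sector VVMMM (Fig.~\ref{fig:gadgets}, left).
\end{definition}

Here face-up and face-down refer to a fixed two-coloring of the faces of the graph before clamping. A clamp adds ten vertices of degree four, two of degree twelve, and twenty triangular faces. The part of an old edge or face outside the clamps is an edge or face of the new graph, and we continue to call it by its old name.

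\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw[gray,line width=1.6pt] (0,-2.2)--(0,2.2) (-2.4,0)--(2.4,0);
\foreach \k in {1,2}{
 \draw (-1.8,0)--(0,0.36*\k) (1.8,0)--(0,-0.36*\k);
 \draw[dashed] (1.8,0)--(0,0.36*\k) (-1.8,0)--(0,-0.36*\k);}
\foreach \k in {3,4,5}{
 \draw[dashed] (-1.8,0)--(0,0.36*\k) (1.8,0)--(0,-0.36*\k);
 \draw (1.8,0)--(0,0.36*\k) (-1.8,0)--(0,-0.36*\k);}
\foreach \k in {-5,...,5} \fill (0,0.36*\k) circle (1.5pt);
\fill (-1.8,0) circle (1.5pt) node[above left] {$v$};
\fill (1.8,0) circle (1.5pt) node[above right] {$v'$};
\node at (0.3,1.95) {$u_5$};
\begin{scope}[shift={(5.2,-0.45)}]
\draw[dashed] (0,-1.75)--(0,0.3) (0,1.5)--(0,2.65) (0.6,-0.6)--(0.6,0.6);
\draw (0,0.3)--(0,1.5) (0.6,-1.75)--(0.6,-0.6) (0.6,0.6)--(0.6,2.65);
\draw[dashed] (-1.2,-0.3)--(0,1.5)--(0.6,0.6)--(1.8,2.4);
\draw (-1.2,-1.5)--(0,0.3)--(0.6,-0.6)--(1.8,1.2);
\end{scope}
\end{tikzpicture}
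\caption{Left: the graph of a clamp. Right: a crossing of two pleats, before clamping, with the vertical pleat as the mirror. Mountains are solid, valleys are dashed, and gray edges inherit their labels.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:clamp}
In every vertexwise realization of a graph containing a clamp, the two axis edges that leave the clamp are collinear.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_5$ be the vertices on one half of the axis, in outward order. At each $u_k$ the two axis creases have the same label and the two spokes have different labels. So the crease $e$ of Lemma~\ref{lem:four} is a spoke. After exchanging $v$ and $v'$ if necessary, it leads to $v$ for $k=1,2$ and to $v'$ for $k=4,5$.

The triangular faces $u_1u_2v$ and $u_1u_2v'$ fold to the same side of their common base. By Lemma~\ref{lem:four}, each base angle of the first is at most the corresponding angle of the second. Thus, writing $\hat p$ for $\varphi(p)$, the point $\hat v$ lies in the triangle $\hat u_1\hat u_2\hat v'$ and not on its base. In the same way, $\hat v'$ lies in the triangle $\hat u_4\hat u_5\hat v$.

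Let $\Gamma$ be the convex cone generated by the vectors $\hat u_k-\hat v$. The first containment gives $\hat v-\hat v'\in\Gamma$, and the second gives $\hat v'-\hat v\in\Gamma$. By Lemma~\ref{lem:wedge} at $v$, the cone $\Gamma$ contains no line. Hence $\hat v=\hat v'$.

Now consider either axis edge leaving the clamp, and let $R$ be the reflection in its line. One of its faces, $f$, contains $v$, and the other contains $v'$. By~\eqref{eq:reflect}, $\varphi_f(Rv')=\hat v'=\hat v=\varphi_f(v)$, so $Rv'=v$. Both edges therefore lie on the perpendicular bisector of $vv'$.
\end{proof}

To use clamps, we need foldings that have room for them. Call a local flat folding \emph{upright} if the linear part of every $\varphi_f$ takes $(0,1)$ to a vector with positive $y$-coordinate. Such a folding has no horizontal crease.

\begin{lemma}\label{lem:upright}
In an upright folding, distinct points with the same image have distinct $x$-coordinates. Stacking them in order of increasing $x$ defines a layering. In this layering a crease is a valley exactly when its face-down face lies to its right.
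\end{lemma}

\begin{proof}
The $y$-coordinate of $\varphi$ increases strictly along each vertical line of the sheet, which proves the first claim. Regard $x$ as a continuous height function on the image of each face. The heights of two faces never agree on the intersection of the interiors of their images. This set is convex, so the two faces are consistently ordered, and (L1) holds.

The two faces of a crease have equal heights along it. This height differs from that of any other point of the paper with the same image, so (L2) and (L3) follow by continuity. Finally, of two points that are mirror images in a crease, the one to its right has the larger $x$-coordinate, and so lies above the other.
\end{proof}

\begin{lemma}\label{lem:insert}
Suppose that a labeled graph has an upright realization in which all marked vertices are straight, and that its labels are those of Lemma~\ref{lem:upright}. Then the graph obtained by clamping all marked vertices has a global realization.
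\end{lemma}

\begin{proof}
First consider only the four sectors at one marked vertex $w$, with their layering. They have angles $\alpha,\alpha,\pi-\alpha,\pi-\alpha$, where $\alpha\le\pi/2$. The two creases off the axis fold onto one ray from $\varphi(w)$. All four sectors fold to the same side of its line, and the axis creases make angles $\alpha$ and $\pi-\alpha$ with it. Choose a point $p$ on the ray at distance $r$ from $\varphi(w)$, and let $v,v'$ be its two preimages. Measure angles at $p$ from the direction of $\varphi(w)$, through the half-plane that contains the paper, and fix $0<\eta<\alpha/7$.

Make three simple folds along the lines through $p$ at angles $4\eta$, $5\eta$, and $7\eta$, in this order, each time moving the paper at smaller angles. The first fold takes angle $\beta\le4\eta$ to $8\eta-\beta$. The second therefore creases each sector at the original angles $3\eta$ and $5\eta$, and leaves the paper it moves between $5\eta$ and $6\eta$. The third creases each sector at the original angles $\eta$ and $7\eta$. All the paper stays in the same half-plane, so there are no other new creases. Since $7\eta<\alpha$, all the new creases end on the axis. In a face-up sector, those at angles $\eta,3\eta,4\eta,5\eta,7\eta$ have labels MMVVV, and in a face-down sector they have the opposite labels.

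We have thus folded a clamp, with a layering $\lambda_w$. The paper outside the clamp has kept its position and its order. The paper inside it lies within distance $O(r)$ of $\varphi(w)$, both before and after the folds.

Now return to the whole sheet. Around the distinct images $q$ of the marked vertices, choose disjoint open disks $D_q$. If they are small enough, $\varphi^{-1}(D_q)$ consists of one small neighborhood of each of the finitely many preimages of $q$. By Lemma~\ref{lem:upright} we may assume that these neighborhoods have disjoint ranges of $x$-coordinates. Fold all the clamps, with $r$ so small that the moved paper begins and ends in compact subsets of these disks.

Over $D_q$, stack the neighborhoods in order of their $x$-ranges. Within the neighborhood of a marked vertex $w$ use $\lambda_w$, and everywhere else use the old layering. This gives each two overlapping faces a single order. Indeed, two old faces are ordered as before, while a new triangle lies over one disk $D_q$, and a convex face meets at most one of the neighborhoods over that disk. Each of (L1)--(L3) can be checked near a single point of the image. Outside the disks nothing has changed. Within a disk, the conditions hold in each neighborhood, and different neighborhoods occupy disjoint intervals of the stack and share no crease there. So the result is a layering with the required labels.
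\end{proof}

\section{Woven pleats}\label{sec:weave}

Let $W$ be a wiring diagram. Replace wire $i$ by a \emph{band} of two \emph{pleats} running side by side, $P_i^-$ on the left and $P_i^+$ on the right. Each pleat in turn consists of a left and a right crease path. Two pleats cross in four vertices, and two bands in sixteen. At each crossing of two pleats we call one of them the \emph{mirror}, by the following rule:
\[
\text{for $i<j$, the mirror of $P_i^a$ and $P_j^b$ is }
\begin{cases}P_i^a&\text{if }a=b,\\ P_j^b&\text{if }a\ne b.\end{cases}
\]
Thus, whenever a band crosses a pleat, exactly one of the two pleats of the band is the mirror. Mark every vertex, with its axis along the mirror. Label left creases V and right creases M, but reverse the labels of the two edges of the mirror that lie inside each crossing (Fig.~\ref{fig:gadgets}, right). All crease paths begin and end at $\infty$.

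We call this graph the \emph{weave} of $W$, and write $G(W)$ for the result of clamping all its marked vertices. It has $104n(n-1)$ finite vertices.

The faces of the weave are of three kinds: \emph{fields}, which lie in no pleat, \emph{strips}, which lie in one, and \emph{overlaps}, which lie in two. We take the strips to be face-down. The two edges that separate a strip from fields are its \emph{sides}. The fields between $P_i^-$ and $P_i^+$ form the \emph{corridor} of band $i$.

\subsection{From lines to foldings}

\begin{lemma}\label{lem:complete}
If $W$ has a stretching, then $G(W)$ has a global realization.
\end{lemma}

\begin{proof}
Compress the stretching horizontally until every line makes an angle of less than $\pi/8$ with the vertical. Replace each line by its two parallels at a small distance $\delta$. Along each of these, start a pleat from below, with parallel creases at a much smaller distance $\omega$ from each other.

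At each crossing, continue the mirror straight on. Whenever a crease of the other pleat reaches a crease of the mirror, continue it on the far side along the mirror image of the ray by which it arrived. After two such steps the pleat has its original direction and width, and has been translated by a vector of length $2\omega$. For a fixed arrangement and fixed $\delta$, every pleat thus stays within $O(\omega)$ of its line, and every crossing has diameter $O(\omega)$. For small $\omega$ we obtain a drawing of the weave. All its vertices are straight and satisfy Kawasaki's condition.

Let $\varphi$ be the identity on one field. Then it is a translation on every field. Its linear part on any other face is a product of at most two reflections, in lines less than $\pi/8$ from the vertical. Each such reflection increases the angle between a vector and $(0,1)$ by less than $\pi/4$, so $\varphi$ is upright.

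Lemma~\ref{lem:upright} labels the left side of each strip V and the right side M. Inside a crossing, the faces along each crease path have the opposite colors. This reverses the labels on the mirror. The other pleat runs downward there, so left and right are also exchanged, and its labels are unchanged. These are the labels of the weave, and Lemma~\ref{lem:insert} applies.
\end{proof}

\subsection{From foldings to lines}

Fix a vertexwise realization of $G(W)$. We cannot assume that its clamps are small or that its pleats are narrow. As agreed above, an edge or face of the weave now means its part outside the clamps.

\begin{lemma}\label{lem:cross}
Suppose that a pleat $P$ crosses a mirror $Q$. Let $F$ and $F^+$ be the fields to the left of $P$ before and after the crossing, and let $T=\varphi_F^{-1}\varphi_{F^+}$. Then each crease of $Q$ stays on one line through the crossing, and $T$ is the product of the reflections in these two lines. The lines of the sides of $P$ after the crossing are the images under $T^{-1}$ of the corresponding lines before it.
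\end{lemma}

\begin{proof}
The creases of $Q$ stay on their lines by Lemma~\ref{lem:clamp}. Let $R,R'$ be the reflections in these lines, in the order in which $P$ meets them. Let $f$ be the strip of $P$ before the crossing or either field beside it, and let $f^+$ be the corresponding face after the crossing. By~\eqref{eq:reflect}, $\varphi_{f^+}=\varphi_fRR'$ in all three cases. So $T=RR'$, and the reflection $\varphi_f^{-1}\varphi_g$ in a side of $P$ is replaced by $T^{-1}(\varphi_f^{-1}\varphi_g)T$.
\end{proof}

In particular, suppose that each pleat has at least one strip with parallel sides. Then all strips have parallel sides, and every $T$ is a translation. Each pleat $P$ therefore has a \emph{width} $\omega_P>0$ and a unit \emph{normal} $\nu_P$, common to all its strips, such that translation by $\omega_P\nu_P$ takes the line of the left side to the line of the right side. Let $J$ be the counterclockwise rotation by $\pi/2$. The sides of $P$, oriented as in the wiring diagram, have direction $J\nu_P$.

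\begin{lemma}\label{lem:parallel}
In each band, the sides of all the strips are parallel.
\end{lemma}

\begin{proof}
Let $X$ be the number of crossings of pleats, and sum the exterior angles of all face-down faces. By Kawasaki's theorem a vertex of degree $2d$ contributes $(d-1)\pi$. Each of the $4X$ clamps, with its center, therefore contributes $21\pi$. Its ten face-down triangles account for $20\pi$ of this, so the exterior angles of the strips sum to $4X\pi$.

Four strips end at each crossing. A bounded strip has two ends and exterior angle sum $2\pi$. An unbounded strip has one end and exterior angle sum $\pi-\gamma$, where $\gamma\ge0$ is the angle between its rays. Comparing the totals shows that every $\gamma$ is zero. Hence every pleat has a width and a normal.

Let $\nu$ and $\nu'$ be the normals of $P_i^-$ and $P_i^+$. On the first and last fields of the corridor, the function $\ip{\cdot}{\nu}$ is bounded below, by convexity. These fields contain rays of $P_i^+$ with directions $-J\nu'$ and $J\nu'$ respectively. So $\ip{J\nu'}{\nu}=0$, and the two pleats are parallel.
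\end{proof}

The next proof uses the infinite sheet only through Lemma~\ref{lem:parallel}.

\begin{lemma}\label{lem:sound}
If $G(W)$ has a vertexwise realization, then $W$ has a stretching.
\end{lemma}

\begin{proof}
The two pleats of band $i$ have the same normal $\nu_i$, since opposite normals would give a convex corridor field two edges with the same outward normal. Let $\varphi$ be the identity on the leftmost field. By~\eqref{eq:reflect}, every field $F$ then has $\varphi_F(p)=p-2\tau_F$ for some vector $\tau_F$, which increases by $\omega_P\nu_P$ when we cross a strip of $P$ from left to right. Move each field halfway to its folded position, setting $\bar F=F-\tau_F$.

Let $S$ be a strip of $P$ whose left side lies on the line $\ip{p}{\nu_P}=a$, and let $F$ and $F'$ be the fields to its left and right. Define the \emph{level} of $S$ to be
\[
c(S)=a-\ip{\tau_F}{\nu_P}.
\]
The edges of $\bar F$ and $\bar F'$ that come from $S$ both lie on the line $\ip{p}{\nu_P}=c(S)$. By convexity,
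\begin{equation}\label{eq:sides}
\ip{p}{\nu_P}\le c(S)\ \text{ on }\bar F,
\qquad
\ip{p}{\nu_P}\ge c(S)\ \text{ on }\bar F'.
\end{equation}

Follow $P$ through a crossing with a pleat $Q$. The vector $\tau_F$ of its left field changes by $\Delta=\pm\omega_Q\nu_Q$, where the sign depends only on the side from which $P$ enters $Q$. If $P$ is the mirror, then $a$ does not change, and the level changes by $-\ip{\Delta}{\nu_P}$. If $Q$ is the mirror, then the map $T^{-1}$ of Lemma~\ref{lem:cross} is the translation by $2\Delta$. In that case $a$ changes by $2\ip{\Delta}{\nu_P}$, and the level changes by $+\ip{\Delta}{\nu_P}$.

When band $i$ crosses $Q$, its two pleats have the same $\Delta$ and the same normal, and exactly one of them is the mirror. Their changes of level therefore cancel. It follows that if $S^-$ and $S^+$ are the strips of the band to the left and right of a corridor field, then
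\[
m_i=\tfrac12\bigl(c(S^-)+c(S^+)\bigr)
\]
does not depend on the choice of that field. Let $\ell_i$ be the line $\ip{p}{\nu_i}=m_i$, with direction $J\nu_i$. Since corridor fields have interior points, \eqref{eq:sides} gives
\begin{equation}\label{eq:between}
c(S^-)<m_i<c(S^+).
\end{equation}
For each field $C$ of the corridor, the convex set $\bar C$ has an edge at each of these two levels, so it meets $\ell_i$.

We check that these lines form a stretching. For $i<j$, the corridors of bands $i$ and $j$ have one field in common. Its four edges along strips have outward normals $\nu_i,\nu_j,-\nu_i,-\nu_j$ in counterclockwise order. So $\ip{J\nu_i}{\nu_j}>0$, which means that $\ell_i$ crosses $\ell_j$ from left to right, as the wires do. After a rotation, all the lines point upward and are numbered from left to right at the bottom.

Suppose that wire $i$ crosses wire $j$ and, immediately afterward, wire $k$. Let $C$ be the field of corridor $i$ between bands $j$ and $k$, and choose $p\in\bar C\cap\ell_i$. The field $C$ is adjacent to a strip of band $j$, on the outside of that band. By~\eqref{eq:sides} and~\eqref{eq:between}, the point $p$ lies strictly on the corresponding side of $\ell_j$. The same holds for $\ell_k$. Thus at $p$ the line $\ell_i$ has already crossed $\ell_j$ and has not yet crossed $\ell_k$. All crossings therefore occur in the required order.
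\end{proof}

\section{Hardness and universality}

\begin{lemma}\label{lem:member}
On either sheet, the existence of a global realization and the existence of a vertexwise realization are problems in $\ER$.
\end{lemma}

\begin{proof}
A problem belongs to $\ER$ if it has certificates, consisting of real numbers and bits, that a real RAM can verify in polynomial time~\cite{EHM}. Our certificate lists the vertex positions, the ray directions, and the layering (or one layering per vertex). We check that the drawing represents the given plane graph, and compute and check the isometries $\varphi_f$ using~\eqref{eq:reflect}. This needs only arithmetic and comparisons. Conditions (L1)--(L3) and the labels can then be checked by polynomially many intersection tests on convex polygons and segments.
\end{proof}

\begin{theorem}\label{thm:plane}
It is $\ER$-complete to decide whether a labeled graph has a global realization on the infinite sheet, even if every finite vertex has degree four or twelve. The same holds for vertexwise realizations.
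\end{theorem}

\begin{proof}
The graph $G(W)$ can be built in polynomial time. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, it has a realization of either kind exactly when $W$ has a stretching. Membership is Lemma~\ref{lem:member}.
\end{proof}

The reduction also transfers geometric information. Let $\mathcal X(G)$ be the space of crease patterns of global realizations of $G$ on the infinite sheet, with the topology given by the vertex positions and ray directions.

\begin{theorem}\label{thm:topology}
For every finite simplicial complex $K$ there are a labeled graph $G$ and continuous maps $K\to\mathcal X(G)\to K$ whose composition is homotopic to the identity.
\end{theorem}

\begin{proof}
Choose $W$ whose space $\mathcal A$ of stretchings modulo affine maps admits a homotopy equivalence $\kappa:K\to\mathcal A$, and let $G=G(W)$. Normalize stretchings by fixing $\ell_1,\ell_2,\ell_n$ to be three lines less than $\pi/8$ from the vertical. The directions of all the lines then lie between those of $\ell_1$ and $\ell_n$, and $\mathcal A$ becomes an open subset of $\R^{2n-6}$.

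The lines constructed in Lemma~\ref{lem:sound} depend continuously on the pattern, and give a map $\mathcal X(G)\to\mathcal A$. Since $\kappa(K)$ is compact, the small parameters $\delta,\omega,\eta,r$ of Lemmas~\ref{lem:complete} and~\ref{lem:insert} can be chosen uniformly on it. This gives a continuous map $K\to\mathcal X(G)$. The composition $K\to\mathcal A$ differs from $\kappa$ by $O(\omega)$, so for small $\omega$ it is homotopic to $\kappa$ along straight segments in $\mathcal A$. It remains to compose with a homotopy inverse of $\kappa$.
\end{proof}

In particular, every homology group of $K$ is a direct summand of the corresponding group of $\mathcal X(G)$. Taking $K$ to be a finite set, we get arbitrarily many flat origami with the same labeled graph, no two of which can be deformed into each other through foldable patterns with that labeled graph.

\begin{theorem}
There are labeled graphs with $N$ vertices, for arbitrarily large $N$, that have global realizations on the infinite sheet, but for which every vertexwise realization with rational vertices and rational direction vectors for its rays needs $2^{\Omega(\sqrt N)}$ bits.
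\end{theorem}

\begin{proof}
Suppose that $G(W)$ has such a realization with $b$ bits. Each vector $\omega_P\nu_P$ is the perpendicular displacement between two parallel rational lines, so it is rational. Each $\tau_F$ is a sum of at most $2n$ of these vectors. The line $\ell_i$ lies midway between two crease lines, each translated by a vector $-\tau_F$. After a rational affine map to make the lines point upward, we obtain a rational stretching whose size is polynomial in $n$ and $b$. Now take $W$ to require $2^{\Omega(n)}$ bits, and recall that $N=\Theta(n^2)$.
\end{proof}

\section{Square paper}

On a square, the creases of a pleat may converge without meeting, and the proof of Lemma~\ref{lem:parallel} fails. We replace it by a construction that turns the bands and forces them to meet a side of the square at right angles.

Place five copies of the weave of $W$ side by side in a disk, with their crease paths ending on the boundary. Number the $m=5n$ bands from left to right above all the crossings, and add the following structures there.
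\begin{itemize}
\item For $k=1,\dots,m$, add a \emph{prism}. This is a pair of crease paths that starts on the boundary to the left of all the bands, crosses bands $1,\dots,k$, and ends on the boundary just to the right of band $k$. The prisms are disjoint, so band $k$ meets prisms $m,m-1,\dots,k$ in this order. Each prism is marked and labeled like a pleat that is the mirror at all its crossings.
\item After the last prism on each crease path of each band, add a \emph{kite}. Subdivide the last edge by $z_1$ and then $z_2$, and join both of them to two new boundary vertices $t,t'$, one on each side of the end of the path. Mark $z_1$ and $z_2$, with their axes along the path. The edges $z_1z_2$, $z_2t$, and $z_2t'$ get the label opposite to that of the subdivided edge, and the other four edges get the same label.
\end{itemize}
Let $H(W)$ be the result of clamping all marked vertices. It has $O(n^2)$ vertices.

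\begin{lemma}\label{lem:square-sound}
If $H(W)$ has a vertexwise realization on a square, then $W$ has a stretching.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clamp}, the three axis edges of a kite lie on one line. Let $R$ be the reflection in this line. Let $f_0,f_1,f_2$ be the faces along these edges on the side of $t$, and $f_0',f_1',f_2'$ those on the side of $t'$, so that $\varphi_{f_j'}=\varphi_{f_j}R$. The three maps $\varphi_{f_j}$ agree at $t$, so the three maps $\varphi_{f_j'}$ agree at $Rt$. But the latter maps agree only at the intersection of the lines of the two creases incident to $t'$, which is $t'$ itself. Hence $Rt=t'$, and the axis is perpendicular to $tt'$.

The kites of the five copies occupy five disjoint arcs of the boundary. One of these arcs contains no corner of the square. All crease paths of the corresponding copy therefore end perpendicular to the same side.

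The proof of Lemma~\ref{lem:cross} applies with a prism as the mirror. It shows that each crease of a prism stays on one line, and that the prism moves the four crease lines of a band by the same isometry. So in the chosen copy, the four lines of each band are already parallel before the band meets its first prism. By the remark following Lemma~\ref{lem:cross}, the conclusion of Lemma~\ref{lem:parallel} holds throughout this copy. The proof of Lemma~\ref{lem:sound} now produces a stretching.
\end{proof}

\begin{lemma}\label{lem:square-complete}
If $W$ has a stretching, then $H(W)$ has a global realization on a square.
\end{lemma}

\begin{proof}
Place five affine copies of the stretching side by side in $[0,1]^2$, with all lines running from the bottom side to the top side and all crossings in the lower half. Let $0<q_1<\dots<q_m<1$ be the $x$-coordinates of their upper ends, and put $q_{m+1}=1$. Multiply all $x$-coordinates of the lines by a small $\epsilon$. Line $k$ now makes a signed angle $\theta_k=O(\epsilon)$ with the vertical. Put $\theta_{m+1}=0$ and $\sigma=\pi/10$.

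Draw a segment from the left side of the square to the point $(\epsilon(q_k+q_{k+1})/2,\,1)$, at angle $\sigma$ to the vertical. It has length $O(\epsilon)$. Within distance $O(\epsilon^2)$ of it we can therefore choose two disjoint chords of the square such that reflection in the lower one and then in the upper one rotates directions by $\theta_{k+1}-\theta_k$. These chords form prism $k$.

Construct the weaves as in Lemma~\ref{lem:complete}, with $\delta$ and $\omega$ sufficiently small in terms of $\epsilon$, and continue the creases through the prisms by the same reflection rule. The prisms lie within $O(\epsilon)$ of the top left corner. Between prisms the bands stay within angle $O(\epsilon)$ of the vertical, and each passage through a prism has diameter $O(\epsilon^2)$. So near the corner, band $k$ stays within $O(\epsilon^2)$ of the line $x=\epsilon q_k$. These vertical lines and the prisms have spacing $\Theta(\epsilon)$. For small $\epsilon$, the crossings are thus exactly the prescribed ones.

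After its last prism, band $k$ makes the angle
\[
\theta_k+\sum_{j=k}^m(\theta_{j+1}-\theta_j)=0
\]
with the vertical. We can therefore end each crease with a small symmetric kite, whose edges to $t$ and $t'$ make angle $\sigma/2$ with the vertical at $z_1$ and angle $\sigma$ at $z_2$. All interior vertices are straight and satisfy Kawasaki's condition.

Let $\varphi$ be the identity at the bottom left corner. On each face outside the pleats, prisms, and kites, its linear part is a rotation by $O(\epsilon)$. Any other face can be reached from one of these by crossing creases whose angles with the vertical sum to at most $3\sigma/2+O(\epsilon)$. Every face therefore tilts $(0,1)$ by at most $3\sigma+O(\epsilon)<\pi/2$, and $\varphi$ is upright.

The labels at the crossings agree with Lemma~\ref{lem:upright} as before. In a kite, that lemma makes the labels alternate along each horizontal line, which gives the prescribed ones. Lemma~\ref{lem:insert} completes the proof.
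\end{proof}

Lemmas~\ref{lem:member}, \ref{lem:square-sound}, and~\ref{lem:square-complete} together prove our last result.

\begin{theorem}
It is $\ER$-complete to decide whether a labeled graph has a global realization on a square, even if every interior vertex has degree four or twelve and every boundary vertex meets at most two creases. The same holds for vertexwise realizations.
\end{theorem}

\section{Conclusions}

We have determined the complexity of recognizing the mountain--valley graphs of flat origami, on infinite and on square paper. The hardness does not depend on collisions between distant parts of the sheet. Each graph in our reductions either folds globally, or has no drawing in which all its vertices fold individually. The proofs leave several questions unanswered.
\begin{itemize}
\item Is the problem still $\ER$-hard when every interior vertex has degree four? Only the clamps use higher degree.
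\item Is there a labeled graph that can be folded only with irrational coordinates? Stretchability of simple arrangements is an open condition, so our reduction does not supply one.
\item Can the retraction in Theorem~\ref{thm:topology} be strengthened to a homotopy equivalence?
\item Does hardness hold on every convex sheet, for instance on a disk? Our way of forcing parallel creases needs either infinite rays or a straight side.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Box}
H.~A. Akitaya, K.~C. Cheung, E.~D. Demaine, T.~Horiyama, T.~C. Hull, J.~S. Ku, T.~Tachi, and R.~Uehara.
Box pleating is hard.
In \emph{Discrete and Computational Geometry and Graphs (JCDCGG 2015)}, LNCS 9943. Springer, 2016.

\bibitem{ADK}
H.~A. Akitaya, E.~D. Demaine, and J.~S. Ku.
Computing flat-folded states.
In \emph{Origami$^8$: Proc. 8th International Meeting on Origami in Science, Mathematics and Education}, 2024.

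\bibitem{BerHay}
M.~Bern and B.~Hayes.
The complexity of flat origami.
In \emph{Proc. 7th ACM--SIAM Symposium on Discrete Algorithms}, pages 175--183, 1996.

\bibitem{CLR}
D.~Chelkak, B.~Laslier, and M.~Russkikh.
Dimer model and holomorphic functions on t-embeddings of planar graphs.
arXiv:2001.11871.

\bibitem{Epp18}
D.~Eppstein.
Realization and connectivity of the graphs of origami flat foldings.
arXiv:1808.06013.

\bibitem{Epp24}
D.~Eppstein.
Computational complexities of folding.
arXiv:2410.07666.

\bibitem{EHM}
J.~Erickson, I.~van der Hoog, and T.~Miltzow.
Smoothing the gap between NP and $\ER$.
In \emph{Proc. 61st IEEE Symposium on Foundations of Computer Science}, 2020.

\bibitem{Gal}
P.~Galashin.
Amplituhedra and origami, I: tree level.
arXiv:2410.09574.

\bibitem{GPS}
J.~E. Goodman, R.~Pollack, and B.~Sturmfels.
The intrinsic spread of a configuration in $\R^d$.
\emph{J. Amer. Math. Soc.} 3:639--651, 1990.

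\bibitem{Hul}
T.~C. Hull.
The combinatorics of flat folds: a survey.
In \emph{Origami$^3$}. A K Peters, 2002. arXiv:1307.1065.

\bibitem{Jus}
J.~Justin.
Towards a mathematical theory of origami.
In \emph{Origami Science and Art: Proc. 2nd International Meeting of Origami Science and Scientific Origami}, pages 15--29, 1997.

\bibitem{KLRR}
R.~Kenyon, W.~Y. Lam, S.~Ramassamy, and M.~Russkikh.
Dimers and circle patterns.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55(3), 2022. arXiv:1810.05616.

\bibitem{KenShe}
R.~Kenyon and S.~Sheffield.
Dimers, tilings and trees.
\emph{J. Combin. Theory Ser. B} 92:295--317, 2004.

\bibitem{Mat}
J.~Matou\v{s}ek.
Intersection graphs of segments and $\ER$.
arXiv:1406.2636.

\bibitem{Mne}
N.~E. Mn\"ev.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, pages 527--543. Springer, 1988.

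\bibitem{Ric}
J.~Richter-Gebert.
\emph{Realization Spaces of Polytopes}.
Lecture Notes in Math. 1643. Springer, 1996.

\bibitem{Sho}
P.~W. Shor.
Stretchability of pseudolines is NP-hard.
In \emph{Applied Geometry and Discrete Mathematics: The Victor Klee Festschrift}, pages 531--554. AMS, 1991.

\end{thebibliography}

\end{document}
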